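\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\begin{document}

\title[Degenerate focus-focus singularities]{An elementary note on degenerate focus-focus singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Zung's three theorems on possibly degenerate focus-focus fibers: the existence of an $\bbS^1$-action, the monodromy formula, and the topological classification. The monodromy is obtained by counting the zeros of one complex-valued function, each of which has Jacobian $1$. The same count leads to an explicit formula for the classifying homeomorphism.
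\end{abstract}
\maketitle

\section{Introduction}

The first obstruction to extending action-angle coordinates globally is Duistermaat's {\it monodromy} \cite{Du}. With two degrees of freedom, its usual source is a fiber containing focus-focus points. When these points are nondegenerate, the neighborhood of such a fiber was described by Lerman and Umanskii \cite{LU}, Matveev \cite{Ma} and Zung \cite{Z1}; see \cite{MBE2} for a survey. Zung then showed in \cite{Z2} that nondegeneracy can be replaced by a topological condition on the fiber. In this note we give elementary proofs of his results in that generality.

Let $F=(F_1,F_2):(M^4,\omega)\to\bbR^2$ be smooth, with $\{F_1,F_2\}=0$. Hamiltonian vector fields are defined by $i_{X_G}\omega=-dG$. A point is {\it singular} if $dF$ has rank less than $2$ there, and a {\it fiber} is a connected component of a level set of $F$.

\begin{defn}[\cite{Z2}]\label{defn:focus}
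A compact singular fiber $N$ is of {\it possibly degenerate focus-focus} type if:\\
a) it has a connected, relatively compact neighborhood $U(N)$ which is a union of fibers, all of them regular except $N$;\\
b) the set $\Sigma$ of singular points of $N$ is finite, and $N\setminus\Sigma$ is a non-empty disjoint union of cylinders $\bbR\times\bbS^1$.
\end{defn}

From now on $N$ is such a fiber, $F(N)=0$, and $k$ is the number of points of $\Sigma$. The following are Theorems 1.2--1.4 of \cite{Z2}.

\begin{thm}\label{thm:S1}
A neighborhood of $N$ carries a Hamiltonian $\bbS^1$-action such that:\\
a) $F$ is invariant;\\
b) the points of $\Sigma$ are fixed, and the action is free elsewhere;\\
c) around each point of $\Sigma$ there are coordinates $z=x_1+iy_1$, $w=x_2+iy_2$ in which $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$ and the action has Hamiltonian $(|z|^2-|w|^2)/2$.
\end{thm}

\begin{thm}\label{thm:monodromy}
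The fibers in $U(N)\setminus N$ are Liouville tori, and their monodromy around $N$ is $\begin{pmatrix}1&k\\0&1\end{pmatrix}$.
\end{thm}

\begin{thm}\label{thm:classification}
Let $N$ and $N'$ be possibly degenerate focus-focus fibers of two systems, with the same number of singular points. Then some homeomorphism between neighborhoods of $N$ and $N'$ maps $N$ onto $N'$ and fibers onto fibers. It can be chosen $\bbS^1$-equivariant.
\end{thm}

As in \cite{Z2}, we obtain the action by continuing a period of one cylinder to the nearby tori, and we show that the period form is closed in the standard way (cf.\ \cite{Du}). The other steps in Theorem \ref{thm:S1} are shortened. The period spreads to a whole neighborhood because a connected fiber bundle with a section has connected fibers. The action is free because a unipotent matrix of finite order is the identity. The weights have opposite signs because $N$ is connected.

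Several proofs of the monodromy formula start from the circle action. Zung \cite{Z2} compactifies the system by integrable surgery and applies the Duistermaat--Heckman formula. Efstathiou and Martynchuk \cite{EM} identify the monodromy with a Chern number, which they localize at the fixed points. Martynchuk, Broer and Efstathiou \cite{MBE1} combine Chern numbers with Morse theory. The closest to ours is the proof of Efstathiou, Giacobbe, Marde\v si\'c and Sugny \cite{EGMS}. Given a closed ``rotation form'' with a suitably transverse polar set, they express the monodromy as a sum of residues on an annulus of trajectories, and they apply this to a single nondegenerate point by means of its normal form. The annulus of Section \ref{section:monodromy}, and the idea of counting poles on it, are theirs. We add two observations. First, an angle function whose poles are just $k$ discs exists near every $N$, degenerate or not, by Tietze's theorem. Second, over a thin rectangular loop each pole has Jacobian $1$. Thus no surgery, characteristic class, residue integral or normal form of $F$ is needed.

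For Theorem \ref{thm:classification}, \cite{Z2} gives an outline, in which the topological triviality of the reduced fibration and the lifting of a homeomorphism from the quotient are left to the reader. We avoid both steps by writing the homeomorphism down in terms of travel times between sections. For nondegenerate fibers, such travel times are the basic tool of V\~u Ng\d{o}c \cite{VN} and of Pelayo and Tang \cite{PT}.

Besides general topology and calculus on manifolds, we use four standard facts.
\begin{itemize}
\item A proper submersion is locally trivial (Ehresmann).
\item A continuous complex function on a closed subset of a manifold has a continuous extension (Tietze).
\item If a continuous complex function on a compact oriented surface has finitely many zeros, none on the boundary, then their indices add up to its winding number along the boundary (the argument principle).
\item Near a fixed point of a Hamiltonian $\bbS^1$-action on $M^4$ there are symplectic coordinates $(z,w)$ in which the Hamiltonian is $(m|z|^2+n|w|^2)/2$ plus a constant, with $m,n\in\bbZ$ (the equivariant Darboux theorem \cite[Lecture 5]{We}).
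\end{itemize}
Sections \ref{section:S1}, \ref{section:monodromy} and \ref{section:classification} prove the three theorems in turn, and Section \ref{section:remarks} contains some comments.

\section{The $\bbS^1$-action}\label{section:S1}

We write $\xi\cdot y$ for the $\bbR^2$-action generated by $X_{F_1},X_{F_2}$. Its orbits on the regular part of a fiber are the components of that part. The set $\Sigma$ is finite and invariant, so it is fixed pointwise. A {\it section} is a smooth right inverse of $F$ near $0$; there is one through every point of $N\setminus\Sigma$. For a disc $D$ centered at $0$ we put $D^*=D\setminus\{0\}$.

\begin{lem}\label{lem:local}
There are a connected open neighborhood $U\subset U(N)$ of $N$ and an open disc $D$ such that $F:U\to D$ is proper, its level over $0$ is $N$, and every other level is a single $\bbR^2$-orbit.
\end{lem}

\begin{proof}
In a compact Hausdorff space, each component is an intersection of open and closed sets. Applying this to the part of $F^{-1}(0)$ in a compact neighborhood of $N$, we find a relatively compact open set $W$ with $N\subset W\subset U(N)$ and $0\notin F(\partial W)$. Choose $D$ so small that it misses $F(\partial W)$ and carries a section $\sigma:D\to W$ with $\sigma(0)\in N$. Let $U$ be the component of $W\cap F^{-1}(D)$ containing $N$, and restrict $F$ to $U$. Then $F:U\to D$ is proper.

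The set $Z=F^{-1}(0)$ is a surface away from the finite set $\Sigma$, so $U\setminus Z$ is connected. It is a fiber bundle over $D^*$ by Ehresmann's theorem. The union of those components of levels which meet $\sigma(D^*)$ is open and closed in $U\setminus Z$. Hence the levels over $D^*$ are connected, and each is one orbit. For a closed disc $K\subset D$ centered at $0$, the connected set $F^{-1}(K\setminus\{0\})$ is dense in $F^{-1}(K)$. So $Z$ is a decreasing intersection of compact connected sets, and $Z=N$.
\end{proof}

We now work in $U$. We will shrink $D$ freely, replacing $U$ by the preimage of the smaller disc; Lemma \ref{lem:local} remains true.

\begin{proof}[Proof of Theorem \ref{thm:S1}]
{\it The action.} Let $\sigma$ be a section. The orbit of $\sigma(0)$ is a cylinder, so some $\xi_0\ne0$ fixes $\sigma(0)$. The map $(c,\xi)\mapsto\xi\cdot\sigma(c)$ is a local diffeomorphism over $D$. Inverting it near $(0,\xi_0)$ and shrinking $D$, we get a smooth $\beta:D\to\bbR^2$ with
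$$\beta(0)=\xi_0,\qquad \beta(c)\cdot\sigma(c)=\sigma(c).$$
For $c\neq0$ the level $F^{-1}(c)$ is one orbit of an abelian group, so $\beta(c)$ fixes all its points. Hence the flow $g_t$ of $X=\beta_1(F)X_{F_1}+\beta_2(F)X_{F_2}$ satisfies $g_1=\mathrm{id}$ on $U\setminus N$, and by continuity on $U$.

Regard $\beta$ as a $1$-form on $D$. Then $i_X\omega=-F^*\beta$ and $F\circ g_t=F$, so Cartan's formula gives $g_t^*\omega=\omega-tF^*d\beta$. Taking $t=1$ yields $d\beta=0$. Thus $\beta=dJ$ with $J(0)=0$, and $X$ has Hamiltonian $J\circ F$, which we also call $J$. After multiplying $J$ by a constant, its flow is an effective action of $\bbS^1=\{e^{it}\}$. It preserves $F$, $X_{F_1}$ and $X_{F_2}$, and it fixes $\Sigma$.

{\it Freeness.} Suppose that $s\in\bbS^1$ has finite order and fixes a regular point $y$. Its differential at $y$ is the identity on $\ker dF=\langle X_{F_1},X_{F_2}\rangle$ and on $T_yU/\ker dF$. Being unipotent and of finite order, it is the identity. Since $s$ is an isometry of an invariant metric on the connected manifold $U$, it acts trivially, and $s=1$. Every non-trivial closed subgroup of $\bbS^1$ has a non-trivial element of finite order, so the stabilizer of $y$ is trivial.

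{\it Weights.} Near $q\in\Sigma$ write $J=(m|z|^2+n|w|^2)/2$. Freeness gives $|m|=|n|=1$. The function $J$ vanishes on $N$, and $q$ is not isolated in the connected set $N$. So $J$ is not definite, and $\{m,n\}=\{1,-1\}$.
\end{proof}

\section{Monodromy and the argument principle}\label{section:monodromy}

Since $dJ(0)\ne0$, we can complete $J$ to coordinates $(H,J)$ on the base, centered at $0$. We replace $F$ by $(H,J)$, which does not change the fibers, and take $D$ to be a small disc in the coordinates $c=(h,j)$. Let $\varphi^t$ be the flow of $X_H$, and write $s\,y$ for the action of $s\in\bbS^1\subset\bbC$. If $C$ is a component of $N\setminus\Sigma$ and $p\in C$, then
\begin{equation}\label{eqn:cylinder}
\bbR\times\bbS^1\to C,\quad (t,s)\mapsto s\,\varphi^t(p),\quad\text{is a diffeomorphism.}
\end{equation}
Indeed, $\bbR\times\bbS^1$ acts transitively on $C$, the factor $\bbS^1$ acts freely, and a stabilizing element with $t\neq0$ would make $C$ compact.

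Around the singular points $q_1,\dots,q_k$ fix disjoint closed balls $B_\nu\subset U$ in the coordinates $(z_\nu,w_\nu)$ of Theorem \ref{thm:S1}. On them $s\,(z,w)=(sz,s^{-1}w)$.

\begin{lem}\label{lem:function}
There is a continuous $f:U\to\bbC$ with $f(s\,y)=sf(y)$, equal to $z_\nu$ on each $B_\nu$, such that all zeros of $f$ sufficiently close to $N$ lie in $\bigcup B_\nu$.
\end{lem}

\begin{proof}
Put $f=z_\nu$ on $B_\nu$. On $N\cap B_\nu$ we have $|z_\nu|=|w_\nu|$, so $f$ vanishes there only at $q_\nu$. On each cylinder \eqref{eqn:cylinder}, the function $t\mapsto f(\varphi^t(p))$ is therefore defined and non-zero on a closed subset of $\bbR$. Extend it continuously to $\bbR$ without zeros: across a bounded gap interpolate $\log|f|$ and $\arg f$ linearly, with $\arg f$ changing by at most $\pi$, and on an unbounded gap take a constant. By equivariance this defines a continuous $f$ on the closed invariant set $N\cup\bigcup B_\nu$. Extend it to $U$ by Tietze's theorem, and replace the extension by the average of $s^{-1}f(s\,y)$ over $\bbS^1$. The zeros outside the interiors of the balls form a closed set disjoint from $N$.
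\end{proof}

Let $\sigma,\sigma'$ be sections over $D$ which are either equal or have $\bbS^1\sigma(D)\cap\bbS^1\sigma'(D)=\emptyset$. The quotient $(U\setminus N)/\bbS^1$ is a circle bundle over $D^*$, and $\varphi$ induces on it a flow along the circles without rest points. Let $\tau(c)>0$ be the first time at which this flow carries $\sigma(c)$ to $\sigma'(c)$. Then
$$\varphi^{\tau(c)}\sigma(c)=u(c)\,\sigma'(c)$$
with smooth maps $\tau:D^*\to(0,\infty)$ and $u:D^*\to\bbS^1$. The open region between the two sections is
$$P(\sigma,\sigma')=\{s\,\varphi^t\sigma(c):\ s\in\bbS^1,\ c\in D^*,\ 0<t<\tau(c)\}.$$
Let $\deg u$ be the degree of $u$ along a counterclockwise loop around $0$, and let $O_\nu(b)\subset B_\nu$ be the $\bbS^1$-orbit $\{z_\nu=0,\ |w_\nu|^2=2b\}$.

\begin{lem}\label{lem:count}
For all small $b>0$, exactly $-\deg u$ of the $k$ circles $O_\nu(b)$ lie in $P(\sigma,\sigma')$.
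\end{lem}

\begin{proof}
Choose $a>0$ so small that, over the square $[-a,a]^2\subset D$, the zeros of $f$ lie in the balls and $f\circ\sigma$, $f\circ\sigma'$ do not vanish. Let $b<a$ be so small that each disc $\{z_\nu=0,\ |w_\nu|^2\le2b\}$ lies in the interior of $B_\nu$ and in $\{|H|<a\}$. Let $\Gamma$ be the boundary of $[-a,a]\times[-b,b]$. Since $J=-|w_\nu|^2/2$ on $\{z_\nu=0\}$, the zeros of $f$ over $\Gamma$ are exactly the circles $O_\nu(b)$, and they lie over the interior of the bottom side $j=-b$.

Consider the function $g(c,t)=f(\varphi^t\sigma(c))$ on the annulus
$$A=\{(c,t):\ c\in\Gamma,\ 0\le t\le\tau(c)\}.$$
Orient $A$ by the counterclockwise direction of $\Gamma$ followed by $t$; over the bottom side this is the orientation $dh\wedge dt$. On the two boundary circles $g$ equals $f\circ\sigma$ and $u\cdot(f\circ\sigma')$. Both $f\circ\sigma$ and $f\circ\sigma'$ have winding number $0$ along $\Gamma$. Hence the winding number of $g$ along $\partial A$ is $-\deg u$.

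The function $g$ has one zero for each circle $O_\nu(b)$ in $P(\sigma,\sigma')$. It remains to see that these zeros have index $1$. Near such a zero, $g$ is the coordinate $z=x_1+iy_1$ of the point $\varphi^t\sigma(h,-b)$. Let $v$ and $X_H$ be the derivatives of this point in $h$ and $t$. Both are killed by $dJ$, which at $z=0$ is the non-zero form $-(x_2\,dx_2+y_2\,dy_2)$. So $dx_2\wedge dy_2(v,X_H)=0$, and the Jacobian of $g$ is
$$dx_1\wedge dy_1(v,X_H)=\omega(v,X_H)=dH(v)=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monodromy}]
The fibers in $U(N)\setminus N$ are compact and regular, hence Liouville tori. Take $\sigma'=\sigma$. Then $P(\sigma,\sigma)$ is the complement of $N\cup\bbS^1\sigma(D)$, so it contains all the small circles $O_\nu(b)$, and $\deg u=-k$. The group $H_1(F^{-1}(c),\bbZ)$ is the period lattice of $(X_H,X_J)$, which has the basis
$$\delta=(0,2\pi),\qquad \gamma=(\tau(c),-\arg u(c)).$$
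After one counterclockwise turn around $0$, these become $\delta$ and $\gamma+k\delta$.
\end{proof}

\section{Topological classification}\label{section:classification}

We first cut $U$ into pieces with one singular point each.

\begin{lem}\label{lem:pieces}
The set $N\setminus\Sigma$ has exactly $k$ components. Choose a section through each. After shrinking $D$, the sections and the singular points can be numbered $\sigma_\nu$, $q_\nu$ $(\nu\in\bbZ/k)$ so that:\\
a) the sets $\bbS^1\sigma_\nu(D^*)$ and $P_\nu=P(\sigma_\nu,\sigma_{\nu+1})$ partition $U\setminus N$;\\
b) $q_\nu$ is the only singular point in the closure of $P_\nu$;\\
c) the maps $\tau_\nu,u_\nu$ of the pair $(\sigma_\nu,\sigma_{\nu+1})$ satisfy $\lim_{c\to0}\tau_\nu(c)=\infty$ and $\deg u_\nu=-1$.
\end{lem}

\begin{proof}
Take any $r\geq1$ distinct components $C_\nu$ of $N\setminus\Sigma$ and sections $\sigma_\nu$ through them. For small $D$, the closed hypersurfaces $S_\nu=\bbS^1\sigma_\nu(D)$ are disjoint. They mark $r$ points on each oriented circle $F^{-1}(c)/\bbS^1$, $c\ne0$. The cyclic order of these points does not depend on $c$, because $D^*$ is connected. Number the sections by $\bbZ/r$ in this order; then a) holds. If $B$ is a small ball around a singular point, then $B\setminus N$ is connected and misses the $S_\nu$, so it lies in a single $P_\nu$. Therefore
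\begin{equation}\label{eqn:one}
\text{each singular point lies in the closure of exactly one } P_\nu .
\end{equation}

By \eqref{eqn:cylinder}, the point $\varphi^t\sigma_\nu(0)$ lies on none of the hypersurfaces for $t>0$. Since $S_\nu$ is transverse to the flow, it follows that $\tau_\nu(c)\to\infty$ as $c\to0$. Hence $\varphi^t\sigma_\nu(0)\in\overline{P_\nu}$ for all $t>0$. Again by \eqref{eqn:cylinder}, this point leaves every compact subset of $N\setminus\Sigma$ as $t\to\infty$. So it converges to a point of the finite set $\Sigma$, which depends only on $C_\nu$ and which we call the {\it end} of $C_\nu$. The end lies in $\overline{P_\nu}$. By \eqref{eqn:one}, distinct components have distinct ends. In particular there are at most $k$ components, and we now take all of them.

Every $q\in\Sigma$ is an end. Indeed, let $B$ be a small closed ball around $q$, and let $y_n\to q$ with $y_n\notin N$. The backward trajectory of $y_n$ reaches $S_1$, so it first meets $\partial B$ at some time $-t_n$. Since $q$ is a rest point, $t_n\to\infty$. A limit point of $\varphi^{-t_n}(y_n)$ lies in $N\cap\partial B$, and its forward trajectory stays in $B$. Its component therefore ends at $q$.

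Thus $r=k$. If $q_\nu$ denotes the end of $C_\nu$, then \eqref{eqn:one} gives b). For small $b$ the circle $O_\nu(b)$ lies in $P_\nu$, so Lemma \ref{lem:count} gives $\deg u_\nu=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Apply Lemma \ref{lem:pieces} to both systems over the same disc $D$, using primes for the second one. The map $u_\nu/u'_\nu$ has degree $0$, so it equals $e^{i\theta_\nu}$ for a continuous $\theta_\nu:D^*\to\bbR$. Put $m_\nu=\min(\tau_\nu,\tau'_\nu)/3$. Let $\lambda=\lambda_\nu(c,t)$ be $0$ for $t\le m_\nu(c)$, be $1$ for $t\ge\tau_\nu(c)-m_\nu(c)$, and be affine in $t$ in between. For $c\in D^*$ and $0\le t\le\tau_\nu(c)$, define
\begin{equation}\label{eqn:Phi}
\Phi\big(s\,\varphi^t\sigma_\nu(c)\big)=s\,e^{i\lambda\theta_\nu}\,(\varphi')^{\,t+\lambda(\tau'_\nu-\tau_\nu)}\,\sigma'_\nu(c).
\end{equation}
The new time variable is piecewise affine in $t$, and sends $0$, $m_\nu$, $\tau_\nu-m_\nu$, $\tau_\nu$ to $0$, $m_\nu$, $\tau'_\nu-m_\nu$, $\tau'_\nu$. At $t=\tau_\nu$ the formula reads $\Phi(su_\nu\sigma_{\nu+1})=su_\nu\sigma'_{\nu+1}$, in agreement with the formula for the next piece. So $\Phi$ is an equivariant homeomorphism $U\setminus N\to U'\setminus N'$, with $F'\circ\Phi=F$ and $\Phi(P_\nu)=P'_\nu$. Its inverse is obtained by exchanging the two systems, so below it suffices to check the continuity of $\Phi$.

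For $-m_{\nu-1}(c)\le t\le m_\nu(c)$, formula \eqref{eqn:Phi} reduces to
$$\Phi\big(s\,\varphi^t\sigma_\nu(c)\big)=s\,(\varphi')^t\sigma'_\nu(c).$$
Use this formula with $c=0$ and all $t\in\bbR$ to define $\Phi:C_\nu\to C'_\nu$. The map $(c,t,s)\mapsto s\,\varphi^t\sigma_\nu(c)$ is a local diffeomorphism, and $m_{\nu-1},m_\nu\to\infty$ as $c\to0$. Hence the extension is continuous, and we have a homeomorphism $U\setminus\Sigma\to U'\setminus\Sigma'$.

Finally put $\Phi(q_\nu)=q'_\nu$, and let $y_n\to q_\nu$ with $y_n\notin\Sigma$. The sequence $\Phi(y_n)$ stays in a compact set because $F'$ is proper. Its limit points are singular, because $\Phi^{-1}$ is continuous on $U'\setminus\Sigma'$. They lie in $\overline{P'_\nu}$, because $y_n\in\overline{P_\nu}$ for large $n$ by \eqref{eqn:one}. By Lemma \ref{lem:pieces} b), $\Phi(y_n)\to q'_\nu$.
\end{proof}

\section{Some final remarks}\label{section:remarks}

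\subsection{One cylinder is enough}
In Definition \ref{defn:focus} b) it suffices that one component of $N\setminus\Sigma$ be a cylinder. Section \ref{section:S1} uses nothing more. No component is compact, since $N$ is connected and singular, and so \eqref{eqn:cylinder} shows that all components are cylinders.

\subsection{The non-Hamiltonian case}
Lemma \ref{lem:local}, the construction of the periodic field $X$ and the proof of freeness do not involve $\omega$. They therefore also give the circle action for the non-Hamiltonian systems of \cite{CD} and \cite[Section 5]{Z2}. Section \ref{section:monodromy} does use the Hamiltonian $J$, and we make no claim here about the signed monodromy formula for those systems.

\subsection{Smoothness}
The homeomorphism of Theorem \ref{thm:classification} cannot in general be replaced by a diffeomorphism. For $k\ge2$, even nondegenerate fibers have further smooth invariants; see \cite{BI}.

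\end{document}
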